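\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}

\title[Sharp weak coupling asymptotics]{Sharp weak coupling asymptotics for the $p$--Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-Laplacian, weak coupling, capacity, renormalized energy}
\subjclass[2020]{35P30, 49R05}

\begin{document}

\begin{abstract}
We find the second term in the weak coupling expansion of the ground state energy of the $p$-Laplacian in $\R^d$, $p\ge d$, under hypotheses which are necessary and sufficient for non-negative potentials. For $p=d$ this gives the asymptotics of the energy itself instead of its logarithm. We also show that the known logarithmic law holds for an integrable potential of positive integral as soon as the energy is finite for one value of the coupling constant. Finally, we determine the leading order for potentials of zero mean and for long-range potentials, which answers two questions of Ekholm, Frank and Kova\v r\'{\i}k.
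\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$ and let $V\in L^1(\R^d)+L^\infty(\R^d)$ be real-valued. The subject of this paper is the ground state energy
\begin{equation}\label{lambda}
\lambda(V)=\inf_{0\ne u\in\X}\frac{Q_V[u]}{\|u\|_p^p},\qquad Q_V[u]=\int_{\R^d}\big(|\nabla u|^p-V|u|^p\big)\,dx ,
\end{equation}
where $\X=W^{1,p}(\R^d)\cap L^\infty(\R^d)$. Every element of $\X$ is the limit, in $W^{1,p}$ and almost everywhere, of a uniformly bounded sequence in $C_c^\infty$. Hence $\X$ may be replaced by $C_c^\infty$, and also by $W^{1,p}$ whenever $Q_V$ is continuous on that space. We ask how $\lambda(\alpha V)$ behaves as $\alpha\to0+$. For $p<d$ Hardy's inequality prevents weak short-range potentials from binding, so we take $p\ge d$ throughout. For integrable $V$ we write
$$
m=\int_{\R^d}V\,dx .
$$

For $p=2$ the problem goes back to Simon \cite{si}, who treated both $m>0$ and $m=0$ by the Birman--Schwinger principle. His one-dimensional formula
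\begin{equation}\label{simon}
\sqrt{-\lambda(\alpha V)}=\frac{\alpha m}2-\frac{\alpha^2}4\iint V(x)|x-y|V(y)\,dx\,dy+o(\alpha^2)
\end{equation}
was extended by Klaus \cite{kl77} to $(1+|x|)V\in L^1$. Slowly decaying potentials on the line appear in \cite{bgs,kl79}. In the plane $\lambda(\alpha V)$ is exponentially small, and the factor in front of the exponential is computed in \cite{kl} for compactly supported measures. Recently Behrndt, Siegl and Weber \cite{bsw} obtained the asymptotics of $\log|\lambda(\alpha V)|$, with remainder estimates, for $V\in L^1(\R^2)$ satisfying
\begin{equation}\label{rollnik}
\iint_{|x-y|<e}|V(x)|\,(\log|x-y|)^2\,|V(y)|\,dx\,dy<\infty .
\end{equation}
They also indicate how to reach the next term, and the case $m=0$, if $V$ has in addition a finite logarithmic moment.

For general $p$ the leading order was found by Ekholm, Frank and Kova\v r\'{\i}k \cite{efk}. Let $\omega_d$ be the area of the unit sphere ($\omega_1=2$). For $p>d$ let $\mathcal S_{d,p}$ be the best constant in $\|u\|_\infty^p\le\mathcal S_{d,p}\|\nabla u\|_p^d\|u\|_p^{p-d}$, and put
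$$
L_{d,p}=\frac{p-d}p\Big(\frac dp\Big)^{\frac d{p-d}}\mathcal S_{d,p}^{\frac p{p-d}} .
$$
They proved that, if $m>0$, then
\begin{align}
\lambda(\alpha V)&\sim-L_{d,p}(\alpha m)^{\frac p{p-d}}&&\text{for } p>d,\ V\in L^1,\label{efk1}\\
\log\frac1{|\lambda(\alpha V)|}&\sim d\Big(\frac{\omega_d}{\alpha m}\Big)^{\frac1{d-1}}&&\text{for } p=d,\ V\in L^1\cap L^q,\ q>1.\label{efk2}
\end{align}
They left open the case $m=0$ and the case $V\sim|x|^{-\sigma}$, $0<\sigma\le d$. Das, Kova\v r\'{\i}k and Pinchover \cite{dkp} later studied perturbations of critical operators for $p<d$, and note that there, too, the case of zero mean is understood only for $p=2$. For $p\ne2$, $p\geq d$, we know of no asymptotic result beyond \eqref{efk1} and \eqref{efk2}.

We show that \eqref{efk2} holds for every $V\in L^1$ with $m>0$ unless $\lambda(\alpha V)$ is identically $-\infty$ (Theorem \ref{thm1}). Even for $p=d=2$ this covers more potentials than \eqref{rollnik}. Our main result, Theorem \ref{thm2}, is the analogue of \eqref{simon} for all $p\ge d$. The double integral is replaced by a renormalized energy of the equation $-\Delta_pw=V$, and for $p=d$ one obtains $\lambda(\alpha V)$ up to a factor $1+o(1)$. Theorems \ref{thm3} and \ref{thm4} answer the two questions of \cite{efk}.

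From \cite{efk} and its predecessor \cite{fmv} we take the variational point of view and the observation that ground states become locally constant. We do not use minimizers of \eqref{lambda} or regularity theory. Instead we measure $\lambda$ by a capacity, and expand almost optimal functions around the capacitary potential. Truncation at level sets, combined with capacity estimates, is a technique of Maz'ya \cite{m}. For the representation of indefinite potentials as divergences see \cite{jmv}. The subtraction of an infinite energy is in the spirit of \cite{bbh}.

\section{Main results}

We call $V$ \emph{semibounded} if $\lambda(\alpha V)>-\infty$ for some $\alpha>0$. Equivalently,
\begin{equation}\label{semi}
\int V|u|^p\le C\big(\|\nabla u\|_p^p+\|u\|_p^p\big),\qquad u\in\X .
\end{equation}
This condition is one-sided and allows cancellations between $V_+$ and $V_-$. For $p>d$ it always holds.

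\begin{thm}\label{thm1}
Let $p=d\ge2$, $V\in L^1(\R^d)$ and $m>0$. Then
$$
\lim_{\alpha\to0+}\alpha^{\frac1{d-1}}\log\frac1{|\lambda(\alpha V)|}=d\Big(\frac{\omega_d}m\Big)^{\frac1{d-1}}
$$
if and only if $V$ is semibounded.
\end{thm}

\begin{rem}
Let $V=|x|^{-d}|\log|x||^{-\sigma}$ for $|x|<1/e$ and $V=0$ otherwise. It is shown in \cite{efk} that $\lambda(\alpha V)=-\infty$ for $1<\sigma<d$. For $\sigma\ge d$ the logarithmic Hardy inequality gives \eqref{semi}, so Theorem \ref{thm1} applies. None of these potentials is in $L^q$ with $q>1$, and \eqref{rollnik} fails for $\sigma=d=2$.
\end{rem}

To describe the second term, let $p'=p/(p-1)$ and
$$
\Gamma(x)=\omega_d^{-\frac1{p-1}}\times\begin{cases}\frac{p-1}{p-d}\,|x|^{\frac{p-d}{p-1}}&\text{if }p>d,\\[2pt] \log_+|x|&\text{if }p=d,\end{cases}
\qquad\quad w_0=-m^{\frac1{p-1}}\,\Gamma .
$$
If $m\ge0$ and $V_+w_0\in L^1$, we define the \emph{renormalized energy}
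\begin{equation}\label{energy}
\E(V)=\sup_{w\in w_0+C_c^\infty(\R^d)}\Big\{p\int Vw-\int\big(|\nabla w|^p-|\nabla w_0|^p\big)\Big\}\in(-\infty,+\infty].
\end{equation}
For $p=d$ we also need the constant $\gamma_d$ in the expansion $G(r)=\log\frac1r+\gamma_d+o(1)$, $r\to0$, of the decaying radial solution of $-\Delta_dG+G^{d-1}=0$. This solution is constructed in Lemma \ref{lem-c}. For $d=2$ it is the Bessel function $K_0$, so $\gamma_2$ equals $\log2$ minus Euler's constant. Finally, $V\in W^{-1,p'}$ means that $|\int V\varphi|\le C\|\varphi\|_{W^{1,p}}$ for all $\varphi\in\X$.

\begin{thm}\label{thm2}
Let $p\ge d$ and let $V\in L^1(\R^d)$ be semibounded with $m>0$. For small $\alpha>0$ define $E(\alpha)\in\R$ by
\begin{equation}\label{two1}
\lambda(\alpha V)=-L_{d,p}\Big(\alpha m+\alpha^{p'}E(\alpha)\Big)^{\frac p{p-d}}
\end{equation}
if $p>d$, and by
\begin{equation}\label{two2}
\lambda(\alpha V)=-\exp\Big(d\gamma_d+d'\,\omega_d^{\frac1{d-1}}m^{-d'}E(\alpha)\Big)\,\exp\Big(-d\Big(\frac{\omega_d}{\alpha m}\Big)^{\frac1{d-1}}\Big)
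\end{equation}
if $p=d$. Then the following statements hold as $\alpha\to0+$.
\begin{enumerate}
\item[(a)] If $V\Gamma\in L^1$ and $V\in W^{-1,p'}$, then $\E(V)$ is finite and $E(\alpha)\to\E(V)$.
\item[(b)] If $V_+\Gamma\in L^1$ but one of the hypotheses of {\rm(a)} fails, then $E(\alpha)\to+\infty$.
\item[(c)] If $V_-\Gamma\in L^1$ and $V\in W^{-1,p'}$ but $V_+\Gamma\notin L^1$, then $E(\alpha)\to-\infty$.
\item[(d)] If $V\in W^{-1,p'}$, then $E(\alpha)=O\big(\int|V|\min\{1+\Gamma,\alpha^{-1/(p-1)}\}\big)$.
\end{enumerate}
\end{thm}

\begin{rem}
By H\"older's inequality, $V\in W^{-1,p'}$ whenever $|V|$ is integrable and semibounded. The condition is therefore automatic if $p>d$, if $V\ge0$, and under the hypotheses of \cite{efk} or \cite{bsw}. In particular, for $V\ge0$ \emph{the function $E(\alpha)$ has a finite limit if and only if $V\Gamma\in L^1$.} If $V\Gamma^s\in L^1$ with $0\le s<1$, the bound in (d) is $o(\alpha^{(s-1)/(p-1)})$. For $p=d=2$ this is the remainder estimate of \cite{bsw}.
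\end{rem}

\begin{rem}
If neither $V_+\Gamma$ nor $V_-\Gamma$ is integrable, there need not be any limit. Indeed, consider the open set $\{m>0\}$ in the Banach space of integrable continuous functions vanishing at infinity. For fixed $\alpha$, $E(\alpha)$ depends continuously on $V$ there. Adding a small, slowly decaying tail of either sign to a compactly supported potential shows that the potentials in (b), and those in (c), are dense. By Baire's theorem a generic $V$ has $\limsup E(\alpha)=+\infty$ and $\liminf E(\alpha)=-\infty$.
\end{rem}

\begin{rem}\label{rem-expl}
Let $V$ be bounded with compact support and $m>0$. Put $Y(x)=\int_{-\infty}^xV-\frac m2$ if $d=1$, and $Y(x)=\omega_d^{-1}|x|^{-d}x\int_{B_{|x|}}V$ if $V$ is radial. In these two cases
\begin{equation}\label{explicit}
\E(V)=(p-1)\int\big(|Y|^{p'}-|\nabla w_0|^p\big),
\end{equation}
see Subsection \ref{ss-energy}. For $d=1$, $p=2$ this equals $-\frac12\iint V(x)|x-y|V(y)$, and \eqref{two1} becomes \eqref{simon}.
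\end{rem}

If $m=0$, then $w_0=0$ and \eqref{energy} reduces to
$$
\E(V)=(p-1)\|V\|_*^{p'},\qquad\|V\|_*=\sup\Big\{\int V\varphi:\ \varphi\in C_c^\infty(\R^d),\ \|\nabla\varphi\|_p\le1\Big\}.
$$

\begin{thm}\label{thm3}
Let $p\ge d$ and let $0\not\equiv V\in L^1(\R^d)$ be semibounded with $m=0$. If $\|V\|_*<\infty$, then
\begin{align*}
\lim_{\alpha\to0+}\alpha^{-\frac{p^2}{(p-1)(p-d)}}\,\lambda(\alpha V)&=-L_{d,p}\,\E(V)^{\frac p{p-d}}&&\text{if }p>d,\\
\lim_{\alpha\to0+}\alpha^{\frac d{(d-1)^2}}\log\frac1{|\lambda(\alpha V)|}&=d\Big(\frac{\omega_d}{\E(V)}\Big)^{\frac1{d-1}}&&\text{if }p=d.
\end{align*}
If $\|V\|_*=\infty$, the corresponding lower limits are $-\infty$ and $0$, respectively.
\end{thm}

Thus $\|V\|_*<\infty$ is necessary and sufficient for asymptotics of this order. By \eqref{av1} and \eqref{av3} below, it holds if $m=0$, $V\in L^1\cap W^{-1,p'}$ and $V\Gamma^{1/p'}\in L^1$.

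\begin{thm}\label{thm4}
Let $p\ge d$ and $0<\sigma\le d$. Let $V\in L^1_\loc(\R^d)$ be semibounded and assume that $|x|^\sigma V(x)\to1$ as $|x|\to\infty$. Then, as $\alpha\to0+$,
\begin{align*}
\lambda(\alpha V)&\sim\alpha^{\frac p{p-\sigma}}\,\lambda(|x|^{-\sigma})&&\text{if }\sigma<d,\\
\lambda(\alpha V)&\sim-L_{d,p}\Big(\frac{\omega_d}{p-d}\,\alpha\log\frac1\alpha\Big)^{\frac p{p-d}}&&\text{if }\sigma=d<p,\\
\log\frac1{|\lambda(\alpha V)|}&\sim\frac{\pi\,(d-1)^{1/d}}{\sin(\pi/d)}\,\alpha^{-\frac1d}&&\text{if }\sigma=d=p.
\end{align*}
In the first case $-\infty<\lambda(|x|^{-\sigma})<0$.
\end{thm}

For $p=d$ in Theorem \ref{thm3}, and for $\sigma=d=p$ in Theorem \ref{thm4}, we determine only the leading order of $\log|\lambda(\alpha V)|$. We do not have an analogue of \eqref{two2} in these two cases.

Section \ref{s-prel} contains the common tools. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s-pos}, Theorem \ref{thm3} in Section \ref{s-zero} and Theorem \ref{thm4} in Section \ref{s-long}.

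\subsection*{Notation}
Integrals without a domain are over $\R^d$, and $B_r$ is the ball of radius $r$ about the origin. We write $a\sim b$ if $a/b\to1$, and $T_kf=\max\{-k,\min\{f,k\}\}$. Constants $C$ may depend on $d$, $p$, $V$ and on fixed auxiliary functions, but not on $\alpha$ or $\kappa$. Throughout,
$$
\eps=\alpha^{\frac1{p-1}},\qquad\text{so that}\qquad\alpha^{p'}=\alpha\eps=\eps^p .
$$

\section{Preliminaries}\label{s-prel}

Let $r_0=0$ if $p>d$ and $r_0=1$ if $p=d$, and put $K=\{|x|\le r_0\}$. Let $\mu(f)$ be the mean of $f$ over $\{|x|=r_0\}$, so that $\mu(f)=f(0)$ if $p>d$. This is a bounded functional on $W^{1,p}(B_1)$. Since $\Gamma=0$ on $K$ and $|\nabla\Gamma|^{p-1}=\omega_d^{-1}|x|^{1-d}$ outside $K$,
\begin{equation}\label{Gamma}
\int_{\{\Gamma<s\}}|\nabla\Gamma|^p=s,\qquad\int|\nabla\Gamma|^{p-2}\nabla\Gamma\cdot\nabla\varphi=-\mu(\varphi)\quad(\varphi\in C_c^\infty).
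\end{equation}
Fix $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, such that $\chi$ and $(1-\chi^p)^{1/p}$ are Lipschitz. The cut-off functions $\chi_s=\chi(\Gamma/s)$ satisfy
\begin{equation}\label{cutoff}
|\nabla\chi_s|\le Cs^{-1}|\nabla\Gamma|,\qquad\|\nabla\chi_s\|_p^p\le Cs^{1-p}.
\end{equation}

\subsection{Capacity}
For $\kappa>0$ let
$$
N_\kappa[u]=\|\nabla u\|_p^p+\kappa^p\|u\|_p^p,\qquad c(\kappa)=\min\{N_\kappa[u]:u\in W^{1,p}(\R^d),\ u\ge1\text{ on }K\}.
$$
The minimizer $g=g_\kappa$ exists and is unique by strict convexity. By truncation and the P\'olya--Szeg\H o inequality it is radial and non-increasing, with $0\le g\le1$ and $g=1$ on $K$. The function $c$ is continuous and strictly increasing.

For $r>r_0$ put $q(r)=\omega_dr^{d-1}|g'(r)|^{p-1}$. The Euler--Lagrange equation says that $q'=-\kappa^p\omega_dr^{d-1}g^{p-1}$. Hence $q(r_0+)$ is finite, and integration by parts gives, for $h\in C_c^\infty$ and then for $h\in W^{1,p}$,
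\begin{equation}\label{EL}
\int\big(|\nabla g|^{p-2}\nabla g\cdot\nabla h+\kappa^pg^{p-1}h\big)=q(r_0+)\mu(h)+\kappa^p\int_Kh=:c(\kappa)\,\mu_\kappa(h).
\end{equation}
The choice $h=g$ yields $c(\kappa)=q(r_0+)+\kappa^p|K|$. Thus $\mu_\kappa=\mu$ if $p>d$, while for $p=d$ it is a convex combination of $\mu$ and the mean over $B_1$. Moreover,
\begin{equation}\label{flux}
c(\kappa)-\kappa^p|B_r|\le q(r)\le c(\kappa),\qquad r>r_0 .
\end{equation}

\begin{lem}\label{lem-c}
If $p>d$, then $\kappa^p=L_{d,p}\,c(\kappa)^{p/(p-d)}$. If $p=d$, then
$$
\Big(\frac{\omega_d}{c(\kappa)}\Big)^{\frac1{d-1}}=\log\frac1\kappa+\gamma_d+o(1),\qquad\kappa\to0 .
$$
In both cases $c(\kappa)\to0$ and $\kappa^p/c(\kappa)\to0$ as $\kappa\to0$.
\end{lem}

\begin{proof}
For $p>d$ we have $c(\kappa)=\inf N_\kappa[u]/\|u\|_\infty^p$. Minimizing first over dilations of $u$ we find $c(\kappa)=\theta^{-\theta}(1-\theta)^{\theta-1}\mathcal S_{d,p}^{-1}\kappa^{p-d}$ with $\theta=d/p$, which is the claim.

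Let $p=d$. Then $g$ is positive. Indeed, at a first zero $r_1$ we would have $q(r_1)=0$, hence $q\le Cg^{d-1}$ and $|g'|\le Cg$ on $(1,r_1)$, contradicting $g(r_1)=0$. The function $h_\kappa=g_\kappa(\cdot/\kappa)$ is the unique minimizer of $\int_{|x|>\kappa}(|\nabla h|^d+|h|^d)$ with boundary value $1$. For $\kappa'<\kappa$ the function $h_{\kappa'}$ minimizes the same integral for its own boundary value, so $h_{\kappa'}=h_{\kappa'}(\kappa)h_\kappa$ on $\{|x|>\kappa\}$. Hence there is a positive, non-increasing $G$ on $(0,\infty)$ such that
$$
g_\kappa(r)=G(\kappa r)/G(\kappa)\qquad\text{for all }r\ge1,\ \kappa>0 .
$$
The function $y=-rG'$ satisfies $(y^{d-1})'=-r^{d-1}G^{d-1}$, so it is decreasing and positive. For $r\le1$ we get $G(r)\le G(1)+y(r)\log\frac1r\le Cy(r)(1+\log\frac1r)$, and therefore
$$
|(\log y)'|\le Cr^{d-1}\big(1+\log\tfrac1r\big)^{d-1}\le C .
$$
After multiplying $G$ by a constant we thus have $y(r)=1+O(r)$ and $G(r)=\log\frac1r+\gamma_d+O(r)$ for some $\gamma_d\in\R$. It remains to insert this into $c(\kappa)=\omega_d(y(\kappa)/G(\kappa))^{d-1}+\kappa^d|B_1|$.
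\end{proof}

\begin{lem}\label{lem-g}
Write $c=c(\kappa)$. As $\kappa\to0$, we have $\mu_\kappa\to\mu$ in the dual norm of $W^{1,p}(B_1)$, and $c^{-1/(p-1)}(1-g_\kappa)\to\Gamma$ pointwise and in $W^{1,p}_\loc$. For small $\kappa$,
\begin{gather}
|\nabla g_\kappa|\le c^{\frac1{p-1}}|\nabla\Gamma|,\label{g1}\\
C^{-1}\min\{1,c^{\frac1{p-1}}\Gamma\}\le1-g_\kappa\le\min\{1,c^{\frac1{p-1}}\Gamma\}.\label{g2}
\end{gather}
\end{lem}

\begin{proof}
We have $|g'|=q^{1/(p-1)}\Gamma'$. So everything except the lower bound in \eqref{g2} follows from \eqref{EL}, \eqref{flux}, $\kappa^p/c\to0$ and dominated convergence. Define $R$ by $\kappa^p|B_R|=c/2$. By \eqref{flux}, $1-g\ge(c/2)^{1/(p-1)}\Gamma$ in $B_R$. By Lemma \ref{lem-c}, $c^{1/(p-1)}\Gamma(R)$ is a positive constant if $p>d$ and tends to $1$ if $p=d$. The monotonicity of $g$ now gives the bound outside $B_R$.
\end{proof}

For vectors or scalars $a,b$ let $\RR(a,b)=|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b$. We use the elementary estimate (see, e.g., \cite{ptt})
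\begin{equation}\label{R1}
C^{-1}|b|^2(|a|+|b|)^{p-2}\le\RR(a,b)\le C|b|^2(|a|+|b|)^{p-2}.
\end{equation}
It implies that $\RR(a,\theta b+b')\le C\RR(a,b)+C\RR(a,b')$ for $0\le\theta\le1$, and that
\begin{equation}\label{R2}
|b|^p\le\delta|a|^p+C_\delta\,\RR(a,b)
\end{equation}
for every $\delta>0$. If $p\ge2$, and in particular if $p=d$, one may take $\delta=0$. By \eqref{EL}, every $\varphi\in W^{1,p}$ satisfies
\begin{equation}\label{expand}
N_\kappa[g_\kappa+\eps\varphi]=c(\kappa)\big(1+p\eps\mu_\kappa(\varphi)\big)+\eps^pD_{\kappa,\eps}(\varphi),
\end{equation}
where
$$
D_{\kappa,\eps}(\varphi)=\int\RR(\eps^{-1}\nabla g_\kappa,\nabla\varphi)+\kappa^p\int\RR(\eps^{-1}g_\kappa,\varphi).
$$
For fixed $\varphi\in C_c^\infty$ the last term is $O(\kappa^p\eps^{1-p})=O(\kappa^p/\alpha)$.

\subsection{Local averages}
For $f\in W^{1,p}_\loc$ let $\bar f=f$ if $p>d$. If $p=d$, let $\bar f(x)$ be the mean of $f$ over $x+B_1$.

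\begin{lem}\label{lem-av}
For small $\kappa$,
\begin{align}
|\bar f(x)-\mu_\kappa(f)|&\le C(1+\Gamma(x))^{1/p'}\|\nabla f\|_{L^p(B_{|x|+2})},\label{av1}\\
c(\kappa)\|\bar f\|_\infty^p&\le CN_\kappa[f],\label{av2}\\
\|f-\bar f\|_{W^{1,p}}&\le C\|\nabla f\|_p ,\label{av3}
\end{align}
with $C=C(d,p)$. In \eqref{av1} one may replace $\mu_\kappa$ by $\mu$.
\end{lem}

\begin{proof}
For $p>d$, \eqref{av1} is Morrey's inequality in a ball, \eqref{av2} follows from the definition of $c$, and \eqref{av3} is trivial. Let $p=d$. Then \eqref{av3} follows from $\|f-f(\cdot+y)\|_d\le|y|\|\nabla f\|_d$. If $f_B$ is the mean of $f$ over a ball $B$, then $|f(y)-f_B|\le C\int_B|\nabla f(z)||y-z|^{1-d}dz$ for a.e.\ $y\in B$, see \cite[Lemma 7.16]{gt}. Suppose that $B\supset x+B_1$ has radius $R\ge2$. Averaging over $y\in x+B_1$ gives
$$
|\bar f(x)-f_B|\le C\int_B\frac{|\nabla f(z)|\,dz}{(1+|x-z|)^{d-1}}\le C(\log R)^{1/d'}\|\nabla f\|_{L^d(B)} .
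$$
We apply this with $B=B_{|x|+2}$ at the points $x$ and $0$. Since $|\bar f(0)-\mu(f)|\le C\|\nabla f\|_{L^d(B_1)}$ by the trace and Poincar\'e inequalities, we obtain \eqref{av1}. For \eqref{av2} take $B=x+B_{1/\kappa}$, and use $|f_B|\le C\kappa\|f\|_d$ and Lemma \ref{lem-c}.
\end{proof}

\subsection{Almost optimal functions}
For $0\le u\in\X$ put
$$
t(u)=\inf\{s\ge0:|\{u>s\}|\le|K|\},
$$
so that $t(u)=\|u\|_\infty$ if $p>d$. The symmetric decreasing rearrangement of $\min\{u,t(u)\}$ equals $t(u)$ on $K$. By the P\'olya--Szeg\H o inequality,
\begin{equation}\label{iso}
N_\kappa[u]\ge c(\kappa)\,t(u)^p+\int_{\{u>t(u)\}}|\nabla u|^p .
\end{equation}
Fix a smooth $H\geq 0$ with $H(s)=0$ for $s\le2$ and $H(s)=s$ for $s\ge3$, and let
$$
F(s)=|s|^p-H(|s|)^p .
$$
Then $F\in C^1_c(\R)$ and $F(s)=s^p$ on $[0,2]$. If $p=d$, then $F\in C^2_c(\R)$.

\begin{lem}\label{lem-trunc}
Let $V\in L^1$ be semibounded and $0\le u\in\X$. Then, with $C$ independent of $u$,
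\begin{align}
\int Vu^p&\le\int VF(u)+C\int_{\{u>2\}}|\nabla u|^p\qquad\text{if }t(u)\le2,\label{tr1}\\
\int Vu^p&\le C\big(t(u)^p+\|\nabla u\|_p^p\big).\label{tr2}
\end{align}
\end{lem}

\begin{proof}
If $t(u)\le2$, then $H(u)$ vanishes outside a set of measure at most $|K|$. Hence $\|H(u)\|_p\le C\|\nabla H(u)\|_p$, and \eqref{semi} applied to $H(u)$ gives \eqref{tr1}. For \eqref{tr2} apply \eqref{tr1} to $u/s$, use that $F$ is bounded, and let $s\downarrow t(u)$.
\end{proof}

Let $0\not\equiv V\in L^1$ be semibounded with $m\ge0$. Then $\lambda(\alpha V)<0$ for all $\alpha>0$ (compare \cite[Prop.~4.5]{pt}). Indeed, take $\varphi\in C_c^\infty$ with $\int V\varphi>0$. By \eqref{cutoff},
$$
\lim_{s\to\infty}Q_{\alpha V}[\chi_s+\delta\varphi]=\delta^p\|\nabla\varphi\|_p^p-\alpha\int V|1+\delta\varphi|^p ,
$$
and this is negative for small $\delta>0$. We put
$$
\kappa_\alpha=|\lambda(\alpha V)|^{1/p},\qquad c_\alpha=c(\kappa_\alpha).
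$$
By \eqref{semi}, $\kappa_\alpha^p\le C\alpha$ for small $\alpha$, so $c_\alpha\to0$. In view of Lemma \ref{lem-c}, our task is to expand $c_\alpha$. By the definition of $\lambda$,
\begin{equation}\label{crit}
\kappa<\kappa_\alpha\quad\Longleftrightarrow\quad N_\kappa[u]<\alpha\int V|u|^p\ \text{ for some }u\in\X .
\end{equation}
Given any sequence $\alpha=\alpha_n\to0$, we can therefore choose $\kappa=\kappa_n\in(0,\kappa_\alpha)$ and $0\le u=u_n\in\X$ such that
\begin{equation}\label{almost}
(1-\eps^p)\,c_\alpha\le c(\kappa)\le c_\alpha,\qquad N_\kappa[u]<\alpha\int Vu^p .
\end{equation}
We call this an \emph{almost optimal sequence}, and omit the index $n$. By \eqref{tr2}, $t(u)>0$ for small $\alpha$, so we may normalize $u$ by $t(u)=1$.

We shall use the following observation twice. Suppose that $t(u)=1$ and $\|\nabla u\|_p\to0$, and let $u_{B_2}$ be the mean of $u$ over $B_2$. By Poincar\'e's inequality, $u-u_{B_2}\to0$ in $W^{1,p}_\loc$. Since $|\{u>1\}|\le|K|<|B_2|$, we have $\limsup u_{B_2}\le1$. Hence, along a subsequence,
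\begin{equation}\label{const}
u\to a\quad\text{in }W^{1,p}_\loc\text{ and a.e., for a constant }a\in[0,1].
\end{equation}

\section{Case $\int V>0$}\label{s-pos}

In this section $V\in L^1$ is semibounded and $m>0$.

\subsection{Proof of Theorem \ref{thm1}}
Semiboundedness is necessary, since otherwise $\lambda(\alpha V)\equiv-\infty$. Sufficiency follows from Lemma \ref{lem-c} and the next proposition, which holds for all $p\ge d$.

\begin{prop}\label{prop1}
We have $c_\alpha\sim\alpha m$. Every almost optimal sequence with $t(u)=1$ satisfies $u\to1$ in $W^{1,p}_\loc$ and $\int_{\{u>1\}}|\nabla u|^p=o(\alpha)$.
\end{prop}

\begin{proof}
Let $0<b<m$ and define $\kappa$ by $c(\kappa)=b\alpha$. Since $\int Vg_\kappa^p\to m$, \eqref{crit} with $u=g_\kappa$ gives $c_\alpha>b\alpha$ for small $\alpha$. Thus $\liminf c_\alpha/\alpha\ge m$.

For an almost optimal sequence with $t(u)=1$, \eqref{tr2} gives $\|\nabla u\|_p^p=O(\alpha)$. So every subsequence has a further subsequence satisfying \eqref{const}. Along it, \eqref{iso}, \eqref{tr1} and dominated convergence give
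$$
c(\kappa)+(1-C\alpha)\int_{\{u>1\}}|\nabla u|^p\le\alpha\int VF(u)=\alpha\big(ma^p+o(1)\big).
$$
As $c(\kappa)\sim c_\alpha$ and $a\le1$, comparison with the first part forces $a=1$ and proves all the assertions.
\end{proof}

Put
$$
\tilde E(\alpha)=\eps^{-p}(c_\alpha-\alpha m),\qquad\Gamma_\eps=\min\{1+\Gamma,\eps^{-1}\},\qquad M=\int|V|\Gamma_\eps .
$$
Then $c_\alpha=\alpha(m+\eps\tilde E)$, and $\eps\tilde E\to0$ by Proposition \ref{prop1}. For $p>d$, Lemma \ref{lem-c} gives $E=\tilde E$. For $p=d$ we have
$$
\Big(\frac{\omega_d}{c_\alpha}\Big)^{\frac1{d-1}}=\Big(\frac{\omega_d}{\alpha m}\Big)^{\frac1{d-1}}-\frac{\omega_d^{1/(d-1)}}{(d-1)\,m^{d'}}\,(1+o(1))\,\tilde E ,
$$
and Lemma \ref{lem-c} gives $E=(1+o(1))\tilde E+o(1)$. It therefore suffices to prove Theorem \ref{thm2} with $\tilde E$ in place of $E$.

Whenever $c(\kappa)\sim\alpha m$, Lemma \ref{lem-g} shows that $g=g_\kappa$ satisfies
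\begin{gather}
\eps^{-1}(g-1)\to w_0\ \text{ pointwise and in }W^{1,p}_\loc,\qquad\eps^{-1}|\nabla g|\le C|\nabla\Gamma|,\label{g3}\\
C^{-1}(\Gamma_\eps-1)\le\eps^{-1}(1-g^p)\le C\,\Gamma_\eps .\label{g4}
\end{gather}

\subsection{The renormalized energy}\label{ss-energy}
Let
$$
D(f)=\int\RR(\nabla w_0,\nabla f),\qquad J(f)=p\int Vf-pm\,\mu(f)-D(f),\qquad J^*=\sup_{C_c^\infty}J .
$$
By mollification, $J(f)\le J^*$ for all $f\in\X$ with compact support. By \eqref{Gamma},
\begin{equation}\label{EJ}
\E(V)=p\int Vw_0+J^*\qquad\text{if }V_+\Gamma\in L^1 .
\end{equation}

\begin{lem}\label{lem-dual}
If $J^*<\infty$, then $V\in W^{-1,p'}$.
\end{lem}

\begin{proof}
Only $p=d$ needs a proof. Let $\varphi\in C_c^\infty$ with $\|\varphi\|_{W^{1,d}}\le1$. Then $f=\varphi-T_1\varphi$ vanishes outside a set of measure at most $1$. As $\nabla w_0$ is bounded, $D(f)+|\mu(f)|\le C$ with $C$ independent of $\varphi$. Hence $\int V\varphi\le\|V\|_1+J^*/p+C$, and the same holds for $-\varphi$.
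\end{proof}

Suppose now that $V\Gamma\in L^1$ and $V\in W^{-1,p'}$. Let $\langle V,\cdot\rangle$ be the continuous extension of $\varphi\mapsto\int V\varphi$ from $\X$ to $W^{1,p}$. If $f\in W^{1,p}_\loc$ and $D(f)<\infty$, then \eqref{Gamma}, \eqref{R2} and \eqref{av1} give
\begin{equation}\label{growth}
|\bar f|\le|\mu(f)|+C\big(1+D(f)^{1/p}\big)(1+\Gamma).
\end{equation}
Moreover $f-\bar f\in W^{1,p}$, because $\nabla f\in L^d$ if $p=d$. So we may define
$$
P(f)=\int V\bar f+\langle V,f-\bar f\rangle .
$$
For bounded $f$ this equals $\int Vf$.

\begin{lem}\label{lem-dense}
Under these assumptions, $pP(f)-pm\,\mu(f)-D(f)\le J^*$.
\end{lem}

\begin{proof}
We have $D(T_kf)\le D(f)$ and $\mu(T_kf)\to\mu(f)$ as $k\to\infty$. Also $P(T_kf)\to P(f)$. For the first term of $P$ this follows from \eqref{growth} and dominated convergence. For the second, which occurs only if $p=d$, it follows from \eqref{av3} and $\nabla T_kf\to\nabla f$ in $L^d$. We may therefore assume that $f$ is bounded. By \eqref{R1}, \eqref{cutoff} and \eqref{Gamma},
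$$
D(\chi_sf)\le D(f)+C\int_{\{\Gamma>s\}}\RR(\nabla w_0,\nabla f)+\frac C{s^2}\int_{\{\Gamma<2s\}}|\nabla\Gamma|^p=D(f)+o(1)
$$
as $s\to\infty$. Hence $J(f)\le\liminf J(\chi_sf)\le J^*$.
\end{proof}

Let us verify \eqref{explicit}. In Remark \ref{rem-expl} we have $\operatorname{div}Y=V$, and $Y=-|\nabla w_0|^{p-2}\nabla w_0$ near infinity. If $w=w_0+f$ and $\nabla f\in L^p$ has compact support, integration by parts gives
$$
p\int Vw_0+J(f)=\int\big(-pY\cdot\nabla w-|\nabla w|^p-(p-1)|\nabla w_0|^p\big).
$$
By Young's inequality this is at most the right side of \eqref{explicit}, with equality if $\nabla w=-|Y|^{p'-2}Y$. Such a $w$ exists in both cases of the remark, and Lemma \ref{lem-dense} applies to $f=w-w_0$.

\subsection{Proof of Theorem \ref{thm2}. Upper bound}
An upper bound on $\lambda$ is a lower bound on $\tilde E$. Take $\kappa=\kappa_\alpha$, $\varphi\in C_c^\infty$ and $u=g_\kappa+\eps\varphi$. Then $N_\kappa[u]\ge\alpha\int V|u|^p$, which by \eqref{expand} means that
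$$
\tilde E(\alpha)\ge\int V\,\frac{|u|^p-1}\eps-p\,\frac{c_\alpha}\alpha\,\mu_\kappa(\varphi)-D_{\kappa,\eps}(\varphi).
$$
For $\varphi=0$ this and \eqref{g4} give $\tilde E\ge-CM$, which is one half of (d).

Assume that $V_+\Gamma\in L^1$. By \eqref{g3} and $\kappa^p/\alpha\to0$ we have $D_{\kappa,\eps}(\varphi)\to D(\varphi)$. The function $\eps^{-1}(|u|^p-1)$ tends pointwise to $p(w_0+\varphi)$ and lies between $-C(1+\Gamma)$ and $C$. Dominated convergence for $V_+$ and Fatou's lemma for $V_-$ give $\liminf\tilde E\ge p\int Vw_0+J(\varphi)$. Thus
\begin{equation}\label{upper}
\liminf_{\alpha\to0+}\tilde E(\alpha)\ge\E(V)>-\infty .
\end{equation}
In the situation of (b), $\E(V)=+\infty$ by \eqref{EJ} and Lemma \ref{lem-dual}. This proves (b).

\subsection{Proof of Theorem \ref{thm2}. Lower bound}
Assume that $V\in W^{-1,p'}$, and consider an almost optimal sequence for an arbitrary sequence $\alpha\to0$.

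\smallskip\noindent\emph{Step 1. Normalization.}
If $t(u)=1$, then $\mu_\kappa(u)\to1$ by Proposition \ref{prop1}. We divide $u$ by $\mu_\kappa(u)$ and keep the name $u$. Now $\mu_\kappa(u)=1$ and $t(u)\to1$. The last term of \eqref{tr1} vanishes if $p>d$. If $p=d$, it is $o(\alpha)$ by Proposition \ref{prop1}, hence $o(\eps)$ because $d\ge2$. Write
$$
u=g+\eps\varphi,\qquad g=g_\kappa,\qquad\mu_\kappa(\varphi)=0,\qquad A=D_{\kappa,\eps}(\varphi)\ge0 .
$$
Then \eqref{expand}, \eqref{tr1} and \eqref{almost} give
\begin{equation}\label{main}
\tilde E+A\le\int V\,\frac{F(u)-1}\eps+o(1)=\int V\,\frac{g^p-1}\eps+\int V\rho+\int V\psi+o(1),
\end{equation}
where
$$
\rho=\frac{F(g+\eps\bar\varphi)-F(g)}\eps,\qquad\psi=\frac{F(g+\eps\varphi)-F(g+\eps\bar\varphi)}\eps .
$$

\smallskip\noindent\emph{Step 2. Bounds on $\rho$ and $\psi$.}
By \eqref{R2}, \eqref{g3}, \eqref{Gamma} and $c(\kappa)\sim m\eps^{p-1}$,
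$$
\int_{B_{|x|+2}}|\nabla\varphi|^p\le C\delta\,(1+\Gamma(x))+C_\delta A,\qquad N_\kappa[\varphi]\le C\delta\,\eps^{-1}+C_\delta A .
$$
We insert the first bound into \eqref{av1} and the second into \eqref{av2}, and use the better of the two results. Since $|\rho|\le C|\bar\varphi|$, we obtain, after renaming $\delta$,
\begin{equation}\label{rho}
|\rho|\le\delta\,\Gamma_\eps+C_\delta A^{1/p}\,\Gamma_\eps^{1/p'}\qquad\text{for every }\delta>0 .
\end{equation}
If $p>d$, then $\psi=0$. If $p=d$, then $F\in C_c^2$ and $|\nabla g|\le C$, so the chain rule gives
$$
|\psi|+|\nabla\psi|\le C\big(|\varphi-\bar\varphi|+|\nabla\varphi|+|\nabla\bar\varphi|\big).
$$
By \eqref{av3} and \eqref{R2} with $\delta=0$ we conclude that, in either case, $\psi\in\X$ and
\begin{equation}\label{psi}
\|\psi\|_{W^{1,p}}\le CA^{1/p},\qquad\Big|\int V\psi\Big|\le CA^{1/p}.
\end{equation}

\smallskip\noindent\emph{Step 3. An a priori estimate.}
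For every $R$, H\"older's inequality gives
$$
\int|V|\Gamma_\eps^{1/p'}\le C_R+\|V\|_{L^1(\R^d\setminus B_R)}^{1/p}M^{1/p'} .
$$
Given $\eta>0$, we choose first $\delta$ small and then $R$ large. By \eqref{rho}, \eqref{psi} and Young's inequality, $|\int V\rho|+|\int V\psi|\le\eta M+\frac12A+C_\eta$. Hence
\begin{equation}\label{apriori}
\tilde E+\tfrac12A\le\int V\,\frac{g^p-1}\eps+\eta M+C_\eta .
\end{equation}
Together with \eqref{g4} and $M\ge\|V\|_1$ this gives $\tilde E\le CM$, which completes (d).

If $V_-\Gamma\in L^1$, then \eqref{g4} shows that the integral in \eqref{apriori} is at most $C-2\eta_0M$ for some $\eta_0>0$. With $\eta=\eta_0$ we arrive at
\begin{equation}\label{apriori2}
\tilde E+\tfrac12A+\eta_0M\le C .
\end{equation}
If $V_+\Gamma\notin L^1$, then $M\to\infty$, and (c) follows.

\smallskip\noindent\emph{Step 4. Passage to the limit.}
Let $V\Gamma\in L^1$. By \eqref{upper} and \eqref{apriori2}, $\E(V)$ is finite and $A$ is bounded. By Step 2 and $\mu_\kappa(\varphi)=0$, the sequence $\varphi$ is bounded in $W^{1,p}_\loc$. Along a subsequence it converges to some $f$, weakly in $W^{1,p}_\loc$, strongly in $L^p_\loc$ and a.e. Then $\mu(f)=0$ and $\bar\varphi\to\bar f$ a.e.

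On each ball, $\eps^{-1}\nabla g\to\nabla w_0$ strongly in $L^p$. By weak lower semicontinuity of the $L^p$ norm,
$$
\int_{B_R}\RR(\nabla w_0,\nabla f)\le\liminf\int_{B_R}\RR(\eps^{-1}\nabla g,\nabla\varphi).
$$
Since $\RR\ge0$, it follows that $D(f)\le\liminf A$.

Because $F'(1)=p$, we have almost everywhere
$$
\eps^{-1}(g^p-1)\to pw_0,\qquad\rho\to p\bar f,\qquad\psi\to p(f-\bar f).
$$
The first two sequences are dominated by $C(1+\Gamma)$, by \eqref{g4} and \eqref{rho}. The third is bounded in $W^{1,p}$ by \eqref{psi}, so it converges weakly in that space. Therefore \eqref{main}, Lemma \ref{lem-dense} and \eqref{EJ} yield, along the subsequence,
$$
\limsup\tilde E\le p\int Vw_0+pP(f)-D(f)\le\E(V).
$$
The original sequence $\alpha\to0$ was arbitrary, so this and \eqref{upper} prove (a).\qed

\section{Case $\int V=0$}\label{s-zero}

By Lemma \ref{lem-c}, Theorem \ref{thm3} amounts to two statements: $\eps^{-p}c_\alpha\to\E(V)$ if $\|V\|_*<\infty$, and $\limsup\eps^{-p}c_\alpha=\infty$ otherwise. In the first two subsections we assume $\|V\|_*<\infty$. The Hahn--Banach theorem then provides a vector field $Y$ with $\|Y\|_{p'}=\|V\|_*$ and
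\begin{equation}\label{div}
\int V\varphi=-\int Y\cdot\nabla\varphi
\end{equation}
for $\varphi\in C_c^\infty$, and hence for $\varphi\in\X$.

\subsection{Proof of Theorem \ref{thm3}. Upper bound}
Let $0<b<\E(V)$ and choose $\varphi\in C_c^\infty$ with $b+\|\nabla\varphi\|_p^p<p\int V\varphi$. Define $\kappa$ by $c(\kappa)=b\eps^p$, and let $g=g_\kappa$ and $u=g+\eps\varphi$. The fields $\eps^{-1}\nabla g$ are bounded in $L^p$ and, by \eqref{g1}, tend to zero in $L^p_\loc$. Thus $\eps^{-1}\nabla(g^p)\to0$ weakly in $L^p$, and \eqref{div} gives $\int Vg^p=o(\eps)$. Since $g\to1$ pointwise,
$$
\alpha\int V|u|^p=\eps^p\Big(p\int V\varphi+o(1)\Big).
$$
On the other hand, $N_\kappa[u]=\eps^p(b+\|\nabla\varphi\|_p^p+o(1))$ by \eqref{expand}. By \eqref{crit}, $c_\alpha>b\eps^p$ for small $\alpha$. Hence $\liminf\eps^{-p}c_\alpha\ge\E(V)$.

\subsection{Proof of Theorem \ref{thm3}. Lower bound}
Take an almost optimal sequence with $t(u)=1$. By \eqref{tr1} and \eqref{div},
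\begin{equation}\label{z1}
(1-C\alpha)N_\kappa[u]\le-\alpha\int F'(u)\,Y\cdot\nabla u .
\end{equation}
The right side is at most $C\alpha\|\nabla u\|_p$, so $N_\kappa[u]\le C\eps^p$. Put $z=\eps^{-1}(u-u_{B_2})$. Along a subsequence \eqref{const} holds, $z\to f$ in $L^p_\loc$ and $\nabla z\to\nabla f$ weakly in $L^p$. By dominated convergence $F'(u)Y\to pa^{p-1}Y$ in $L^{p'}$. As $a\le1$, \eqref{z1} implies
\begin{equation}\label{z2}
\limsup\eps^{-p}N_\kappa[u]\le p\|V\|_*\|\nabla f\|_p .
\end{equation}

To separate the energy of $f$ from the capacity, we remove a thin band from the range of $u$. Fix $k$, let $I=[u_{B_2}-k\eps,\,u_{B_2}+k\eps]$, and let $v(x)$ be the length of $[0,u(x)]\setminus I$. Then $0\le v\le u$ and $v\ge u-2k\eps$, so $t(v)\ge1-2k\eps$. Moreover $\nabla v=1_{\{u\notin I\}}\nabla u$. By \eqref{iso},
$$
N_\kappa[u]\ge N_\kappa[v]+\int_{\{u\in I\}}|\nabla u|^p\ge c(\kappa)(1-2k\eps)^p+\eps^p\|\nabla T_kz\|_p^p .
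$$
Here $\nabla T_kz\to\nabla T_kf$ weakly in $L^p$. We combine this with \eqref{z2} and then let $k\to\infty$. Along the subsequence,
$$
\limsup\eps^{-p}c_\alpha\le p\|V\|_*\|\nabla f\|_p-\|\nabla f\|_p^p\le(p-1)\|V\|_*^{p'}=\E(V).
$$
Since the original sequence was arbitrary, $\eps^{-p}c_\alpha\to\E(V)$.

\subsection{Proof of Theorem \ref{thm3}. Necessity}
Suppose that $c_\alpha\le b\eps^p$ for some $b>0$ and all small $\alpha$. We must show that $\|V\|_*<\infty$. Define $\kappa$ by $c(\kappa)=b\eps^p$. By \eqref{crit},
\begin{equation}\label{n1}
\alpha\int V|u|^p\le N_\kappa[u],\qquad u\in\X .
\end{equation}
Let $s=\frac18c(\kappa)^{-1/(p-1)}$. This is a constant multiple of $\eps^{-p'}$ and takes all large values. By Lemma \ref{lem-c}, the ball $\{\Gamma<4s\}$ has radius $O(\kappa^{-1})$ if $p>d$ and $O(\kappa^{-1/2})$ if $p=d$. In both cases $\kappa^p|\{\Gamma<4s\}|\le Cc(\kappa)$.

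The function $\zeta_s=(\chi_{2s}^p-\chi_s^p)^{1/p}$ vanishes outside this ball and satisfies $|\nabla\zeta_s|\le Cs^{-1}|\nabla\Gamma|$. Hence $N_\kappa[\zeta_s]+N_\kappa[\chi_s]\le C\eps^p$, and \eqref{n1} gives $\int V\zeta_s^p\le Cs^{-1/p'}$ for all large $s$. Summing over $s,2s,4s,\dots$ and using $m=0$, we find
$$
-\int V\chi_s^p=\sum_{j\ge0}\int V\zeta_{2^js}^p\le Cs^{-1/p'}\le C\eps .
$$
Now fix $\varphi\in C_c^\infty$ and insert $u=\chi_s+\eps\varphi$ into \eqref{n1}. For small $\alpha$ we have $\chi_s=1$ near the support of $\varphi$, and $\kappa^p=o(\eps^p)$. Dividing by $\eps^p$ and letting $\alpha\to0$ gives $p\int V\varphi-\|\nabla\varphi\|_p^p\le C$, with $C$ independent of $\varphi$. Thus $\E(V)<\infty$.\qed

\section{Case $V\notin L^1$}\label{s-long}

Let $V$ be as in Theorem \ref{thm4}, and put
$$
\Lambda_\kappa(V)=\sup_{0\ne u\in\X}\frac{\int V|u|^p}{N_\kappa[u]},\qquad W=|x|^{-\sigma}1_{\{|x|>1\}},\qquad\ell=\log\frac1\kappa .
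$$
We need the sharp one-dimensional inequality, for $d\geq 2$,
\begin{equation}\label{1d}
\tau\|h\|_{L^d(0,1)}\le\|h'\|_{L^d(0,1)}\quad\text{if }h(1)=0,\qquad\tau=\frac{\pi\,(d-1)^{1/d}}{d\,\sin(\pi/d)} ,
\end{equation}
in which equality is attained. Here $\tau^d$ is the first Dirichlet eigenvalue of the $d$-Laplacian on $(-1,1)$, see \cite{li}. We shall prove that, as $\kappa\to0$,
\begin{equation}\label{Lambda}
\Lambda_\kappa(V)\sim\Phi(\kappa):=\begin{cases}\kappa^{\sigma-p}\Lambda_1(|x|^{-\sigma})&\text{if }\sigma<d,\\ \omega_d\,\ell/c(\kappa)&\text{if }\sigma=d<p,\\ (\ell/\tau)^d&\text{if }\sigma=d=p.\end{cases}
\end{equation}
For $\sigma<d$ the Sobolev inequalities give $0<\Lambda_1(|x|^{-\sigma})<\infty$. By scaling, $\Lambda_\kappa(|x|^{-\sigma})=\Phi(\kappa)$, and hence $\lambda(|x|^{-\sigma})=-\Lambda_1(|x|^{-\sigma})^{p/(p-\sigma)}$.

Theorem \ref{thm4} follows from \eqref{Lambda}. Indeed, $\Phi(\kappa)\to\infty$ shows that $\lambda(\alpha V)<0$, and $\kappa_\alpha=|\lambda(\alpha V)|^{1/p}\to0$ by \eqref{semi}. Since $\Lambda_\kappa(V)$ is continuous in $\kappa$, \eqref{crit} gives $\alpha\Lambda_{\kappa_\alpha}(V)=1$. It remains to solve $\alpha\Phi(\kappa_\alpha)\to1$ for $\kappa_\alpha$. In the second case one first takes logarithms to see that $(p-d)\log\frac1{\kappa_\alpha}\sim\log\frac1\alpha$, and then uses Lemma \ref{lem-c}.

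\subsection{Proof of Theorem \ref{thm4}. Upper bound}
If $u_\kappa$ is uniformly bounded and $\int W|u_\kappa|^p\to\infty$, then $\int V|u_\kappa|^p\sim\int W|u_\kappa|^p$. This applies to the following trial functions.

If $\sigma<d$, take $u_\kappa=h(\kappa\,\cdot)$ with arbitrary $0\ne h\in\X$. Then $N_\kappa[u_\kappa]=\kappa^{p-d}N_1[h]$ and $\int W|u_\kappa|^p\sim\kappa^{\sigma-d}\int|x|^{-\sigma}|h|^p$.

If $\sigma=d<p$, take $u_\kappa=g_\kappa=g_1(\kappa\,\cdot)$. Then $N_\kappa[u_\kappa]=c(\kappa)$ and $\int Wu_\kappa^p=\omega_d\int_\kappa^\infty g_1(r)^pr^{-1}dr\sim\omega_d\ell$.

If $\sigma=d=p$, let $h$ be an optimizer in \eqref{1d}, extended by zero to $(1,\infty)$. For $0<\theta<1$ take $u_\kappa=h(\log_+|x|/(\theta\ell))$. Then
$$
\int W|u_\kappa|^d=\omega_d\,\theta\ell\,\|h\|_d^d,\qquad N_\kappa[u_\kappa]=\omega_d(\theta\ell)^{1-d}\tau^d\|h\|_d^d+O(\kappa^{d(1-\theta)}).
$$

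Optimizing over $h$ in the first case and letting $\theta\to1$ in the third, we obtain $\liminf\Lambda_\kappa(V)/\Phi(\kappa)\ge1$.

\subsection{Proof of Theorem \ref{thm4}. Lower bound}
Given $\delta>0$, we have $V\le(1+\delta)W+U$ with $U=(V-(1+\delta)W)1_{B_R}$ and $R$ large. The function $U$ is integrable, and it is semibounded because $U-V$ is bounded. By \eqref{tr2} and \eqref{iso}, $\Lambda_\kappa(U)\le C/c(\kappa)$ for small $\kappa$, and $1/c(\kappa)=o(\Phi(\kappa))$ by Lemma \ref{lem-c}. So it suffices to show that $\Lambda_\kappa(W)\le(1+o(1))\Phi(\kappa)$.

For $\sigma<d$ this follows from $W\le|x|^{-\sigma}$. For $\sigma=d<p$ we split the integral at $|x|=1/\kappa$ and get
$$
\int W|u|^p\le\omega_d\,\ell\,\|u\|_\infty^p+\kappa^d\|u\|_p^p\le\frac{\omega_d\,\ell+C}{c(\kappa)}\,N_\kappa[u].
$$
For $\sigma=d=p$ let $u\in C_c^\infty$, let $\xi$ be a unit vector, and put
$$
h(s)=u(e^s\xi),\qquad n(\xi)=\int_0^\infty\big(|h'|^d+e^{d(s-\ell)}|h|^d\big)\,ds .
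$$
Then $\int_\ell^\infty|h|^d\,ds\le n(\xi)$ and $|h(\ell)|^d\le d\int_\ell^\infty|h|^{d-1}|h'|\,ds\le d\,n(\xi)$. Applying \eqref{1d}, rescaled to $(0,\ell)$, to $h-h(\ell)$ we find
$$
\int_0^\infty|h|^d\,ds\le\Big(\big(\ell/\tau+(d\ell)^{1/d}\big)^d+1\Big)\,n(\xi).
$$
The integral of the left side over the unit sphere is $\int W|u|^d$, and that of $n$ is at most $N_\kappa[u]$. This proves \eqref{Lambda}, and with it Theorem \ref{thm4}.\qed

\end{document}
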